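\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rank}_{\rm top}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\title{Sharp Bounds for the Topological Rank of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that topological rank does not increase under any factor map between zero-dimensional systems, without assuming minimality, aperiodicity or expansiveness. For Cantor minimal systems we show that a factor of rank $k\geq2$ and degree $d\geq2$ forces the extension to have rank at least $\lceil 3k/2\rceil+d-2$, and at least $k+(d-1)\lceil k/2\rceil$ if the map is exactly $d$-to-one. The second bound is attained for all $k$ and $d$. The first is attained when $k=2$ or $d=2$, and is always optimal up to a constant factor.
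\end{abstract}
\maketitle

\section{Introduction}

A {\it zero-dimensional system} $(X,T)$ consists of a homeomorphism $T$ of a nonempty compact totally disconnected metric space $X$. Such a system can be described by a nested sequence of {\it Kakutani-Rokhlin partitions}, or equivalently by an ordered Bratteli diagram \cite{HPS,Sh,GHY}. The least number of towers that suffices at every stage of such a description is the {\it topological rank} $\rk(X,T)$. Downarowicz and Maass \cite{DM} introduced it for Cantor minimal systems, and Shimomura \cite{Sh} extended it to all zero-dimensional systems.

Odometers, primitive substitution subshifts and linearly recurrent subshifts have finite rank. Finite rank is a strong restriction: a Cantor minimal system with this property is an odometer or a subshift \cite{DM}.

\smallskip
Donoso, Durand, Maass and Petite \cite{DDMP} asked whether finite rank passes to factors. Golestani and Hosseini \cite{GH} proved that
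\[
\rk(Y,S)\leq 3\,\rk(X,T)
\]
when $(Y,S)$ is a minimal Cantor factor of an essentially minimal Cantor system $(X,T)$. Espinoza \cite{E} obtained the constant $1$ for minimal subshifts. His theorem also covers aperiodic subshift factors of the $S$-adic subshifts generated by proper, everywhere growing directive sequences. Our first result removes all hypotheses on the two systems.

\begin{theorem}\label{main}
Let $\pi:(X,T)\to(Y,S)$ be a factor map between zero-dimensional systems. Then
\[
\rk(Y,S)\leq\rk(X,T).
\]
\end{theorem}

Shimomura \cite{Sh} proved that a system of finite rank is expansive if none of its minimal sets is an infinite odometer. So we get the following dichotomy.

\begin{corollary}
Every zero-dimensional factor of a system of finite topological rank is conjugate to a subshift or contains an infinite odometer.
\end{corollary}

The constant $1$ cannot be lowered for all factor maps at once, but it can be lowered as soon as the map is not almost one-to-one. The {\it degree} of a factor map between minimal systems is the least cardinality of a fibre. Thus degree one means almost one-to-one. Espinoza \cite{E} showed that the degree of a factor map between infinite minimal subshifts is at most the rank of the extension. The next theorem strengthens both of his inequalities.

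\begin{theorem}\label{degree}
Let $\pi:(X,T)\to(Y,S)$ be a factor map of degree $d\geq2$ between Cantor minimal systems. Suppose that $K=\rk(X,T)$ is finite and that $k=\rk(Y,S)\geq2$. Then:
\begin{enumerate}
\item $K\geq k+\lceil k/2\rceil+d-2$;
\item if every fibre has exactly $d$ points, then $K\geq k+(d-1)\lceil k/2\rceil$.
\end{enumerate}
\end{theorem}

The assumption $k\geq2$ only excludes odometer factors. It is needed, since one odometer can be a $d$-to-one extension of another.

\begin{corollary}
Let $(Y,S)$ be an infinite subshift factor of a Cantor minimal system $(X,T)$ of finite rank. Then either the factor map is almost one-to-one, or
\[
\rk(Y,S)\leq\tfrac23\,\rk(X,T).
\]
\end{corollary}

Our last theorem shows how sharp these bounds are.

\begin{theorem}\label{sharp}
For all $k,d\geq2$ there are factor maps $(X,T)\to(Y,S)$ between minimal subshifts, with $\rk(Y,S)=k$, of each of the following kinds:
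\begin{enumerate}
\item every fibre has $d$ points and $\rk(X,T)=k+(d-1)\lceil k/2\rceil$;
\item the degree is $d$ and $\rk(X,T)\leq 2k+17d$.
\end{enumerate}
\end{theorem}

So Theorem~\ref{degree}(2) is optimal for all $k$ and $d$, and it fails without the hypothesis on the fibres. Theorem~\ref{degree}(1) is optimal when $d=2$ or $k=2$, and the constant $2/3$ is best possible. For $k,d\geq3$ and general maps of degree $d$, we determine the least possible $K$ only up to a constant factor: it lies between $\lceil3k/2\rceil+d-2$ and $2k+17d$.

\smallskip
To prove Theorem~\ref{main}, we express the rank through the number of words needed to tile the codings of the system. This number clearly passes to factors, and a defect theorem for circular codes turns tilings back into towers. The defect effect \cite{BPPR,KMP} is also behind the rank reductions in \cite{DM,E}. To prove Theorem~\ref{degree}, we bound the number of words saved in this process by the dimension of a vector space over a division ring of series. Here we rely on a theorem of Jaikin-Zapirain \cite{JZ} about subgroups of free groups. Savings that grow with the number of disjoint factorizations were studied for words by Karhum\"aki and Ma\v nuch \cite{KM}, and for free groups by Louder and Wilton \cite{LW}.

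\smallskip
Section 2 collects definitions and known results. Theorem~\ref{main} is proved in Section 3. Section 4 contains two algebraic statements, which are used in Section 5 to prove Theorem~\ref{degree}. The examples for Theorem~\ref{sharp} are constructed in Section 6.

\section{Preliminaries}

\subsection{Kakutani-Rokhlin Partitions and Rank.}
A {\it factor map} is a continuous surjection that intertwines the two homeomorphisms. A system is {\it essentially minimal} if it has exactly one minimal set. Partitions are always finite and clopen. We write $[d]=\{1,\dots,d\}$.

A {\it K-R partition} of $(X,T)$ is a partition of the form
\[
\cP=\{T^jB_i:\ 1\leq i\leq m,\ 0\leq j<h_i\}.
\]
The atoms with a given $i$ form a {\it tower}, and $B(\cP)=\bigcup_iB_i$ is the {\it base}. The top of every tower is mapped into the base. A {\it K-R system} is a sequence $(\cP_n)$ of K-R partitions with mesh tending to zero, such that $\cP_{n+1}$ refines $\cP_n$ and $B(\cP_{n+1})\subseteq B(\cP_n)$.

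The rank $\rk(X,T)$ is the least $K\leq\infty$ for which there is a K-R system with at most $K$ towers in each partition. K-R systems correspond to Bratteli-Vershik representations, with towers as vertices, so this is the rank of \cite{Sh}. For essentially minimal systems it is customary to require also that the bases shrink to a point \cite{DM,DDMP,GH,E}. Proposition~\ref{formula} shows that this gives the same number.

\begin{theorem}[\cite{DM,E}]\label{known}
A Cantor minimal system has rank one exactly when it is an odometer, and it is conjugate to a subshift if its rank is finite and at least two. A factor map from a minimal subshift of finite rank onto an infinite subshift has finite degree.
\end{theorem}

\subsection{Words and Substitutions.}
Let $A$ be a finite alphabet and $W\subseteq A^+$ a finite set of nonempty words. A {\it factorization} of $y\in A^{\Z}$ over $W$ is a set of integers, called {\it cuts}, which is unbounded in both directions and satisfies $y_{[s,t)}\in W$ for consecutive cuts $s<t$. We call $W$ {\it circular} if every $y\in A^\Z$ has at most one factorization over $W$.

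For a partition $\alpha$ of $X$, the {\it $\alpha$-name} of $x$ is the element of $\alpha^\Z$ that records the atoms containing the points $T^nx$. The {\it covering number} $\cov(X,\alpha)$ is the least cardinality of a set $W\subseteq\alpha^+$ over which every $\alpha$-name has a factorization. It does not decrease when $\alpha$ is refined. If a K-R partition refines $\alpha$, then each tower spells a word over $\alpha$, its {\it name}. Hence $\cov(X,\alpha)$ is at most the number of towers.

A primitive substitution $\theta$ generates a minimal subshift $X_\theta$. For each $n$, every $x\in X_\theta$ is a shift of $\theta^n(x')$ for some $x'\in X_\theta$. If $X_\theta$ is infinite, then the resulting decomposition of $x$ into blocks $\theta^n(x'_i)$, including the letters $x_i'$, is unique \cite{M}.

\subsection{Malcev-Neumann Series.}
Let $\F$ be a field and $G$ a group with a total order that is invariant on both sides. The formal sums $\sum_ga_gg$ with $a_g\in\F$ and well-ordered support form a division ring $\F((G))$ \cite{N}. All vector spaces over it are left vector spaces. We use three facts.
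\begin{enumerate}
\item[(F1)] Regard a square matrix over $\F((G))$ as a series with matrix coefficients. If the coefficient at the least element of the support is invertible, then the matrix is invertible. This follows by summing a geometric series.
\item[(F2)] Let $G$ be free and let $J$ be a matrix over $\F[G]$. The rank of $J$ over $\F((G))$ is the least $s$ such that $J=PQ$ over $\F[G]$ with $P$ having $s$ columns. In particular, it does not depend on the order. Indeed, $\F((G))$ contains the universal field of fractions of $\F[G]$ \cite{L}, which has this property \cite[Chapter 7]{C}.
\item[(F3)] If $G$ is free and $h:G\to\Z$ is a homomorphism, then $G$ has an order of this kind in which $h(g)>0$ implies $g>1$. To get one, compare the values of $h$ and break ties with any two-sided invariant order.
\end{enumerate}

Let $\Gamma$ be the free group on $A$, ordered as in (F3) with $h$ the exponent sum, and put $\D=\F((\Gamma))$. Every formal series supported on $A^*$ lies in $\D$. The {\it Fox derivative} $\partial:\Gamma\to\F[\Gamma]^A$ is defined by $\partial a=e_a$ for $a\in A$ and $\partial(gg')=\partial g+g\,\partial g'$. For a word $w=w_0w_1\cdots$ over $A$ we have
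\[
\partial w=\sum_nw_{[0,n)}\,e_{w_n}.
\]
This formula also defines $\partial w\in\D^A$ for right-infinite words. In particular, $\partial(uuu\cdots)=(1-u)^{-1}\partial u$ for $u\in A^+$.

\section{Rank of Factors}

We begin with a defect theorem for circular sets. The proof is the classical first-letter argument; compare \cite{BPPR}.

\begin{lemma}\label{hull}
Let $W\subseteq A^+$ be finite. There are a circular set $C$ and a decomposition of each word of $W$ as a product of elements of $C$, such that every $c\in C$ is the first factor of one of these decompositions. In particular, $|C|\leq|W|$.
\end{lemma}

\begin{proof}
Consider circular sets $C$ together with decompositions of the words of $W$ over $C$ in which every element of $C$ is used. The decomposition into letters is an example. Choose one with the least total number of factors.

Suppose that some $c\in C$ is never a first factor. Group each decomposition into blocks $c'c^n$ with $c'\in C\setminus\{c\}$ and $n\geq0$, and let $C'$ be the set of resulting words. A factorization of $y$ over $C'$ refines to a factorization over $C$. Its cuts are exactly those cuts of the refinement that are not followed by the factor $c$. The refinement is unique, so $C'$ is circular. The total number of factors has decreased, a contradiction.
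\end{proof}

\begin{lemma}\label{towers}
Every partition $\alpha$ of a zero-dimensional system $(X,T)$ is refined by a K-R partition with at most $\cov(X,\alpha)$ towers.
\end{lemma}

\begin{proof}
By Lemma~\ref{hull}, there is a circular set $C$ with $|C|\leq\cov(X,\alpha)$ over which every $\alpha$-name has a factorization, necessarily unique. Let $B_c$ be the set of points whose name has a cut at $0$ followed by the factor $c$. The sets $T^jB_c$, for $c\in C$ and $0\leq j<|c|$, are disjoint and cover $X$, and each lies in an atom of $\alpha$. Since $C$ is finite, a limit of factorizations is a factorization. So these finitely many sets are closed, and hence clopen. The nonempty ones form the required partition.
\end{proof}

\begin{proposition}\label{formula}
For every zero-dimensional system,
\[
\rk(X,T)=\sup_\alpha\cov(X,\alpha).
\]
If the system is essentially minimal and has finite rank, then the rank is attained by a K-R system whose bases shrink to a point.
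\end{proposition}

\begin{proof}
In a K-R system, $\cP_n$ refines any given $\alpha$ for large $n$. So the rank is at least the supremum. For the converse, suppose that the supremum $K$ is finite.

\smallskip
{\bf Claim.} For every partition $\alpha$ and every clopen set $U$ meeting all orbits, there is a K-R partition with at most $K$ towers that refines $\alpha$ and has its base in $U$.

\smallskip
By compactness, the entrance time $e(x)=\min\{n\geq0:T^nx\in U\}$ is bounded by some $N$. Lemma~\ref{towers} gives a K-R partition $\{T^jB_i:0\leq j<h_i\}$ with at most $K$ towers that refines
\[
\bigvee_{n=0}^{N+1}T^{-n}\big(\alpha\vee\{U,X\setminus U\}\big).
\]
All points of $B_i$ have the same itinerary through $\alpha\vee\{U,X\setminus U\}$ at the times $0,\dots,h_i+N$. Hence $a_i=e(x)$ and $b_i=h_i+e(T^{h_i}x)$ do not depend on $x\in B_i$.

Along an orbit, let $(t_n)_{n\in\Z}$ be the successive visits to the base, and let $t'_n$ be the first visit to $U$ at or after $t_n$. The intervals $[t_n',t'_{n+1})$, some possibly empty, partition $\Z$. If the orbit is in $B_i$ at time $t_n$, then the $n$th interval is $t_n+[a_i,b_i)$. Therefore the sets $T^jB_i$ with $a_i\leq j<b_i$ partition $X$. They form at most $K$ towers, they refine $\alpha$, and $T^{a_i}B_i\subseteq U$. This proves the claim.

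\smallskip
Given $\cP_n$, apply the claim with $U=B(\cP_n)$ and with $\alpha$ a refinement of $\cP_n$ of mesh less than $1/n$. This produces a K-R system with at most $K$ towers in each partition.

Finally, suppose that there is a unique minimal set $M$. Then $B(\cP_n)$ meets $M$, and every neighbourhood of a point of $M$ meets all orbits. So we may take for $U$ a clopen subset of $B(\cP_n)$ of diameter less than $1/n$.
\end{proof}

For minimal systems, the last assertion is the equality of two notions of rank asked about in \cite[Section 2]{Sh}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta$ be a partition of $Y$. Since $\pi$ is onto, the $\beta$-names of points of $Y$ are exactly the $\pi^{-1}\beta$-names of points of $X$. Thus $\cov(Y,\beta)=\cov(X,\pi^{-1}\beta)$, and Proposition~\ref{formula} gives the result.
\end{proof}

\section{Series over Free Groups}

The following proposition is a form of Jaikin-Zapirain's theorem that free groups are $L^2$-subgroup rigid \cite{JZ}. His argument goes through characteristic two. We need every prime characteristic, so we give a direct proof.

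\begin{proposition}\label{closure}
Let $\mathcal V$ be a subspace of $\D^A$ of dimension $r$. Then $H=\{g\in\Gamma:\partial g\in\mathcal V\}$ is a subgroup of rank at most $r$.
\end{proposition}

\begin{proof}
The product rule for $\partial$ shows that $H$ is a subgroup. Put $R=\F[\Gamma]$ and $M=\D^A/\mathcal V$. The same rule shows that
\[
m:\Gamma/H\to M,\qquad m(gH)=\partial g+\mathcal V,
\]
is well defined and injective, and that
\begin{equation}\label{affine}
m(gx)=m(gH)+g\,m(x)\qquad(g\in\Gamma,\ x\in\Gamma/H).
\end{equation}

Let $\varepsilon:R^A\to\F[\Gamma/H]$ be the $R$-linear map with $\varepsilon(e_a)=aH-H$. Then $\varepsilon(\partial g)=gH-H$. The map $e_a\mapsto a-1$ identifies $R^A$ with the augmentation ideal of $R$. It identifies $\ker\varepsilon$ with $RI_H\cong R\otimes_{\F[H]}I_H$, where $I_H$ is the augmentation ideal of $\F[H]$. Hence
\begin{equation}\label{ab}
\F\otimes_R\ker\varepsilon\cong I_H/I_H^2\cong\F\otimes H^{\rm ab},
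\end{equation}
and $1\otimes\partial h$ corresponds to the class of $h\in H$.

Take $h_1,\dots,h_l\in H$. The matrix $J$ with rows $\partial h_i$ has rank $s\leq r$ over $\D$. By (F2), $J=PQ$ over $R$, where $P$ has $s$ columns. Then $P$ has rank $s$, so it has a left inverse over $\D$. Let $t_1,\dots,t_s$ be the images under $\varepsilon$ of the rows of $Q$. They satisfy $\sum_jP_{ij}t_j=0$ for all $i$.

It suffices to show that all $t_j$ vanish. In that case the $\partial h_i$ lie in a submodule of $\ker\varepsilon$ with $s$ generators. By \eqref{ab}, the classes of the $h_i$ then span a subspace of $\F\otimes H^{\rm ab}$ of dimension at most $r$. The $h_i$ are arbitrary and $H$ is free, so $H$ has rank at most $r$.

Let $\Gamma$ act diagonally on the tensor powers $M^{\otimes n}$ over $\F$. We first check that, for $n\geq1$, the $R$-module $M^{\otimes n}$ embeds in a $\D$-vector space. For an $R$-module $N$, let $N((\Gamma))$ be the set of formal sums $\sum_gn_g[g]$ with $n_g\in N$ and well-ordered support. It is a $\D$-vector space under
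\[
\Big(\sum_fa_ff\Big)\Big(\sum_gn_g[g]\Big)=\sum_{f,g}a_f\,(fn_g)\,[fg].
\]
The map $(\sum a_gg)\otimes n\mapsto\sum a_gn\,[g]$ is an injective $R$-linear map from $\D\otimes_\F N$, with the diagonal action, into $N((\Gamma))$. Since $M$ is a direct sum of copies of $\D$, taking $N=M^{\otimes(n-1)}$ gives the embedding.

Define $\F$-linear maps $\mu_n:\F[\Gamma/H]\to M^{\otimes n}$ by $\mu_n(x)=m(x)^{\otimes n}$. We show by induction that $\mu_n(t_j)=0$ for all $j$. For $n=0$ this holds because the coefficients of any element in the image of $\varepsilon$ sum to zero. Suppose that it holds below $n$. Expand $m(gx)^{\otimes n}$ using \eqref{affine}. Every term other than $(g\,m(x))^{\otimes n}$ is a linear function of some $m(x)^{\otimes i}$ with $i<n$. Therefore $\mu_n(gt_j)=g\,\mu_n(t_j)$ for all $g\in\Gamma$, and so
\[
\sum_jP_{ij}\,\mu_n(t_j)=0\quad\text{for all }i.
\]
We read these equations in a $\D$-vector space and apply the left inverse of $P$. This gives $\mu_n(t_j)=0$.

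Write $t_j=\sum_xb_xx$. We have shown that $\sum_xb_x\,p(m(x))=0$ for every polynomial $p$ in $\F$-linear functionals on $M$. The finitely many points $m(x)$ involved are distinct, so $p$ can be chosen to vanish at all but any prescribed one. Hence $t_j=0$.
\end{proof}

The induction in the next lemma is modelled on the tower arguments used for one-relator groups; see for instance \cite{LW}.

\begin{lemma}\label{invertible}
Let $u,v\in A^+$ satisfy $uv\neq vu$. Let $L$ and $L'$ be sets of proper prefixes of $u$ and $v$ respectively, not both empty, where the empty prefix is allowed. Let
\[
U=\sum_{g\in L}U_g\,g,\qquad V=\sum_{g\in L'}V_g\,g,\qquad U_g,V_g\in{\rm GL}_d(\F).
\]
Then $Z=(1-u)^{-1}U-(1-v)^{-1}V$ is invertible over $\D$.
\end{lemma}

\begin{proof}
We use induction on $|L|+|L'|$. If one of the sets is empty, apply (F1). Otherwise fix $g_0\in L$. Let $G$ be the subgroup generated by $u$, $v$ and the elements $gg_0^{-1}$ with $g\in L\cup L'$. The matrix $Zg_0^{-1}$ is invertible if and only if
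\[
\begin{pmatrix}(1-u)I&Ug_0^{-1}\\(1-v)I&Vg_0^{-1}\end{pmatrix}
\]
is invertible. This matrix has entries in $\F[G]$. By (F2), we may therefore test the invertibility of $Zg_0^{-1}$ in $\F((G))$ for any order on $G$. The same is true after deleting terms from $U$ and $V$.

\smallskip
\textbf{Case I:} $u$ and $v$ are linearly independent in $\Q\otimes G^{\rm ab}$. Choose $h:G\to\Z$ with $h(u)<0<h(v)$, and order $G$ as in (F3). Then
\[
Zg_0^{-1}=-\sum_{n\geq1}u^{-n}Ug_0^{-1}-\sum_{n\geq0}v^nVg_0^{-1}.
\]
The elements $u^{-n}g$ with $n\geq1$, $g\in L$, and $v^ng$ with $n\geq0$, $g\in L'$, have pairwise different exponent sums in $\Gamma$. So every nonzero coefficient of this series is invertible, and (F1) applies.

\smallskip
\textbf{Case II:} $u$ and $v$ are linearly dependent in $\Q\otimes G^{\rm ab}$. The free group $G$ is not abelian, so there is a nonzero $h:G\to\Z$ with $h(u)=h(v)=0$. Order $G$ as in (F3). The function $g\mapsto h(gg_0^{-1})$ is not constant on $L\cup L'$, since otherwise $h$ would vanish on all the generators.

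Let $Z_1$ be obtained from $Z$ by keeping only the terms of $U$ and $V$ at which this function is minimal, and let $g_1$ be one of the minimizers. By induction, $Z_1g_1^{-1}$ is invertible. Its entries, and hence those of its inverse, lie in $\F((\ker h))$. On the other hand, $(Z-Z_1)g_1^{-1}$ is supported where $h>0$. Thus $(Z_1g_1^{-1})^{-1}Zg_1^{-1}$ has leading coefficient $I$, and (F1) applies.
\end{proof}

\section{Rank and Degree}

We need two more lemmas. The first colours the points of each fibre, and the second bounds covering numbers by means of a graph.

\begin{lemma}\label{colour}
Let $\pi:(X,T)\to(Y,S)$ be a factor map of finite degree $d$ between Cantor minimal systems. There is a continuous map $\chi:X\to[d]$ that takes every value on every fibre.
\end{lemma}

\begin{proof}
There are countably many clopen sets $O\subseteq X$, and each closed set $\pi(O)$ has nowhere dense boundary. Choose $y_0$ outside all these boundaries. Its fibre has at least $d$ points, so there is a partition $O_1,\dots,O_d$ of $X$ each of whose atoms meets this fibre. By the choice of $y_0$, it has a clopen neighbourhood $U\subseteq\bigcap_c\pi(O_c)$.

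For $x\in X$, let $n\geq0$ be least with $S^{-n}\pi(x)\in U$, and put $\chi(x)=c$ if $T^{-n}x\in O_c$. By minimality $n$ exists, and it is a locally constant function of $\pi(x)$. Every fibre over $U$ meets every $O_c$, so $\chi$ has the required property.
\end{proof}

\begin{lemma}\label{graph}
Let $\Omega$ be a finite strongly connected directed graph with $v$ vertices and $e\geq1$ edges, whose edges are labelled by nonempty words. There is a set of at most $\max\{1,2(e-v)\}$ words over which the label of every bi-infinite path has a factorization.
\end{lemma}

\begin{proof}
Suppose that $v>1$ and that some vertex has only one outgoing edge. This edge is not a loop. Delete the vertex and the edge, and prolong each incoming edge along the deleted one, concatenating the labels. This preserves strong connectivity, the number $e-v$, and the labels of bi-infinite paths.

Repeating this step, we reach a graph in which either $v=1$ or every vertex has at least two outgoing edges. In the first case $e=(e-v)+1$. In the second case $e\geq2v$, so $e\leq2(e-v)$. In both cases the edge labels form the required set.
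\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
By Theorems \ref{main} and \ref{known}, the degree $d$ is finite. Let $\F$ be a field whose characteristic divides $d$. Take $\chi$ from Lemma~\ref{colour}, and call $\chi(x)$ the {\it colour} of $x$. By Proposition~\ref{formula}, there is a partition $A$ of $Y$ with $\cov(Y,A)=k$, and every refinement of $A$ has the same covering number. We use $A$ as the alphabet defining $\Gamma$ and $\D$.

Under the hypothesis of (2), the map $(\pi,\chi):X\to Y\times[d]$ is a homeomorphism. So $\chi(Tx)$ is obtained from $\chi(x)$ by a permutation that depends continuously on $\pi(x)$. In this case we choose $A$ so fine that the permutation depends only on the atom of $A$ containing $\pi(x)$.

\medskip
\textbf{Step 1: a space of dimension at most $K-k$.}
Choose a K-R partition $\cP$ of $X$ with at most $K$ towers such that each atom $p$ has a well-defined colour $\chi(p)$ and projects into one atom $\ell(p)\in A$. Extend $\ell$ to words letter by letter. For a finite or right-infinite word $\gamma$ over $\cP$, put
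\[
\partial\gamma=\sum_n\ell(\gamma_{[0,n)})\,e_{\gamma_n}\in\D^{\cP}.
\]
Let $\tau_i$ be the word over $\cP$ that lists the atoms of the $i$th tower from bottom to top. Let $E$ be the span of the vectors $\partial\tau_i$, so that $\dim E\leq K$.

Apply Lemma~\ref{hull} to the names $\ell(\tau_i)$ to get a circular set $C$. Every $A$-name has a factorization over $C$, so $|C|\geq k$. Define a linear map $\Theta:\D^\cP\to\D^C$ as follows. If a factor $c$ in the decomposition of $\ell(\tau_i)$ starts at the atom $p$ of $\tau_i$, then $\Theta e_p=e_c$. For all other atoms, $\Theta e_p=0$.

For each $c\in C$, choose a tower whose decomposition starts with $c$. The corresponding vectors $\Theta\partial\tau_i$ form a square matrix supported on $A^*$ whose constant term is the identity. By (F1), $\Theta E=\D^C$. Hence $N=E\cap\ker\Theta$ satisfies
\begin{equation}\label{upper}
\dim N\leq K-|C|\leq K-k.
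\end{equation}

\medskip
\textbf{Step 2: vectors in $N$.}
Let $y\in Y$ have exactly $d$ preimages $x_1,\dots,x_d$. Let $q(n)\in\cP^d$ be the tuple of atoms containing $T^nx_1,\dots,T^nx_d$. Let $\Delta$ be the directed graph formed by the tuples $q(n)$ and the transitions $q(n)\to q(n+1)$ that occur for infinitely many $n\geq0$. It is finite and strongly connected. After moving $y$ along its orbit, we may assume that $q(0),q(1),\dots$ is a path in $\Delta$. Put $o=q(0)$, and number the preimages so that $\chi(x_a)=a$.

The coordinates $q_1,\dots,q_d$ of any vertex $q$ of $\Delta$ have the same image $\ell(q)\in A$ and pairwise different colours. Moreover, $\Theta e_{q_a}$ does not depend on $a$. Indeed, the passage of $x_a$ through the towers gives a factorization of the $A$-name of $y$ over $C$. These $d$ factorizations coincide because $C$ is circular.

Let $\xi,\eta$ be right-infinite paths in $\Delta$ starting at $o$, viewed as sequences of vertices. Denote their $a$th coordinates by $\xi^a,\eta^a$, and put
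\[
z=\partial\ell(\xi)-\partial\ell(\eta)\in\D^A,\qquad z_a=\partial\xi^a-\partial\eta^a\in\D^{\cP}\quad(a\in[d]).
\]
The words $\xi^a$ and $\eta^a$ begin with the same final segment of a tower, and both continue with concatenations of the words $\tau_i$. Thus $z_a\in E$. Since $\Theta z_a$ does not depend on $a$,
\begin{equation}\label{inN}
\sum_a\lambda_az_a\in N\qquad\text{whenever }\lambda_a\in\D\text{ and }\sum_a\lambda_a=0.
\end{equation}
Let $\mathcal I\subseteq\D^A$ be the span of the vectors $z$ over all pairs $\xi,\eta$, and let $\rho=\dim\mathcal I$.

\medskip
\textbf{Step 3: $\rho\geq\lceil k/2\rceil$.}
Label each edge $q\to q'$ of $\Delta$ by $\ell(q)$. If $u$ and $v$ are labels of nonempty closed paths at $o$, then repeating these paths shows that
\[
(1-u)^{-1}\partial u-(1-v)^{-1}\partial v\in\mathcal I.
\]
So the derivatives of all such labels lie in a subspace of dimension at most $\rho+1$. By Proposition~\ref{closure}, all such labels belong to a subgroup $H\leq\Gamma$ of rank at most $\rho+1$.

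Consider the Schreier graph of $H$, with an edge $Hg\to Hgb$ labelled $b$ for every coset $Hg$ and every $b\in A$. Its fundamental group is $H$. Send a vertex $q$ of $\Delta$ to $Hg$, where $g$ labels a path from $o$ to $q$. This is well defined: if $g'$ is another such label and $f$ labels a path from $q$ back to $o$, then $gf,g'f\in H$.

We obtain a label-preserving map from $\Delta$ onto a finite strongly connected subgraph $\Omega$ of the Schreier graph. The fundamental group of $\Omega$ is a free factor of $H$. Hence the number of edges of $\Omega$ exceeds its number of vertices by at most $\rho$. The forward $A$-name of $y$ labels a path in $\Omega$. By minimality and compactness, every $A$-name labels a bi-infinite path in $\Omega$. Lemma~\ref{graph} gives $k\leq\max\{1,2\rho\}$, and so $k\leq2\rho$.

\medskip
In the last two steps we use the linear map
\[
\Psi:\D^\cP\to\D^{A\times[d]},\qquad\Psi e_p=e_{(\ell(p),\chi(p))}.
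\]

\medskip
\textbf{Step 4: proof of (1).}
Since $d=0$ in $\F$, \eqref{inN} gives $\sum_az_a\in N$. Each colour occurs exactly once at each vertex of $\Delta$. So the $(b,c)$-coordinate of $\Psi(\sum_az_a)$ is the $b$-coordinate of $z$, for every colour $c$. It follows that $\Psi N$ contains a subspace $N_0$ of dimension $\rho$ whose elements have coordinates independent of the colour.

There are closed paths at $o$ whose labels $u,v$ do not commute. Otherwise all such labels would be powers of one word, the forward $A$-name of $y$ would be periodic, and we would have $k=1$. Let $\xi$ and $\eta$ be the infinite repetitions of these two paths, and let $b$ be a letter of $u$. Consider the $d\times d$ matrix
\[
Z_{a,c}=(\Psi z_a)_{(b,c)}.
\]
It has the form in Lemma~\ref{invertible}. Here $L$ and $L'$ consist of the prefixes of $u$ and $v$ that are followed by $b$, and $U_g,V_g$ are the permutation matrices recording the colours at the corresponding vertices of $\Delta$. So $Z$ is invertible.

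Map $\Psi N$ to $\D^d/\D(1,\dots,1)$ by taking the coordinates $(b,c)$, $c\in[d]$. This map vanishes on $N_0$. By \eqref{inN}, its image contains the classes of the $d-1$ differences between the first row of $Z$ and the other rows. These differences are independent in $\D^d$, so the image has dimension at least $d-2$. Thus
\[
\dim N\geq\dim\Psi N\geq\rho+d-2.
\]
Together with \eqref{upper} and Step 3, this proves (1).

\medskip
\textbf{Step 5: proof of (2).}
Each letter of $A$ now determines a permutation of the colours. Write it as a matrix acting on row vectors, and extend to a homomorphism $\sigma:\Gamma\to{\rm GL}_d(\F)$. Then
\[
\Phi:\D\to M_d(\D),\qquad\Phi\Big(\sum_ga_gg\Big)=\sum_ga_g\,\sigma(g)\,g,
\]
is a unital ring homomorphism. The colour of $\xi^a_n$ is the image of $a$ under $\sigma(\ell(\xi_{[0,n)}))$, and similarly for $\eta$. Hence $(\Psi z_a)_{(b,c)}$ is the $(a,c)$ entry of the image under $\Phi$ of the $b$-coordinate of $z$.

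Choose $\rho$ pairs of paths whose vectors $z^{(1)},\dots,z^{(\rho)}$ form a basis of $\mathcal I$. The matrix with these rows has a right inverse over $\D$. Applying $\Phi$ to its entries, we see that the matrix with the $d\rho$ rows $\Psi z_a^{(j)}$ also has a right inverse. So the vectors $z_a^{(j)}$ are independent. By \eqref{inN}, the differences $z^{(j)}_a-z^{(j)}_1$ with $a\geq2$ are $(d-1)\rho$ independent elements of $N$. Now (2) follows from \eqref{upper} and Step 3.
\end{proof}

\section{Sharpness}

We prove Theorem~\ref{sharp} with two families of substitutions. The following lemma gives the upper bounds on their ranks.

\begin{lemma}\label{subst}
Let $\theta$ be a primitive substitution whose images have length at least two. Suppose that a factorization over $W$ is given for every point of $X_\theta$. At a cut between factors $w$ and $w'$, call the pair consisting of the last letter of $\theta(w)$ and the first letter of $\theta(w')$ the \emph{junction}. If $j$ different junctions occur, then $X_\theta$ has rank at most $|W|+j$. If $j=1$, it has rank at most $|W|$.
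\end{lemma}

\begin{proof}
Let $\alpha_r$ be the partition by the coordinates in $[-r,r]$, where $r\geq1$. Choose $n$ so that all images of $\theta^{n-1}$ are longer than $2r$. Every point is cut into words $\theta^n(w)$ with $w\in W$, and the $2r$ letters on each side of a cut depend only on the junction.

If $j=1$, then the $\alpha_r$-name along $\theta^n(w)$ depends only on $w$, so $\cov(X_\theta,\alpha_r)\leq|W|$. In general, replace each cut $t$ by the two cuts $t-r$ and $t+r$. The $\alpha_r$-name of each new piece depends only on a junction or only on a word of $W$. So $\cov(X_\theta,\alpha_r)\leq|W|+j$. Now apply Proposition~\ref{formula}.
\end{proof}

\begin{example}[Proof of Theorem \ref{sharp}(1)]
Put $m=\lfloor k/2\rfloor$. Consider the directed graph on $\Z/m\Z$ with a {\it loop} $a_i$ at each vertex $i$ and a {\it link} $b_i$ from $i$ to $i+1$. If $k$ is odd, add a second link $b_0'$ from $0$ to $1$. The edges form an alphabet $A$ with $m$ loops and $k-m=\lceil k/2\rceil$ links. Define $\varphi:A\to\Z/d\Z$ to be $1$ on loops and $0$ on links, and extend it additively to words.

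A {\it block} is a word $a_i^nb$, where $b$ is a link starting at $i$. A {\it round} is a product of $2m$ blocks that goes twice around the cycle, starting at $0$. Its first block ends with $b_0'$ if this link exists, and its other blocks end with links $b_i$. Put $r=2mk^2+2$. For each $e\in A$, let $\theta(e)$ be a product of $kr$ rounds. Choose the exponents $n$ to be at least $d$, pairwise different over all blocks of all the words $\theta(e)$, and such that $\varphi(\theta(e))=\varphi(e)$.

Let $Y=X_\theta$. Every $\theta(e)$ begins with $a_0$ and ends with $b_{m-1}$. So Lemma~\ref{subst} with $W=A$ shows that $Y$ has rank at most $k$.

\smallskip
{\it The rank of $Y$ is $k$.} By Proposition~\ref{formula}, it suffices to show that no $y\in Y$ has a factorization over a set $W$ of fewer than $k$ words. Suppose otherwise, and choose $y$ and $W$ with $\sum_{w\in W}|w|$ minimal. Write $y$ as a shift of $\theta(y')$ with $y'\in Y$.

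The $j$th block of an occurrence of $\theta(e)$ in this decomposition has {\it type} $(e,j)$. Its {\it marker} is the block together with the preceding link. The exponent of a marker determines its type. Call a block of $y$ {\it broken} if a cut falls between two letters of its marker.

Among any $r$ consecutive blocks of an occurrence of $\theta(e)$, one is unbroken. Suppose that all are broken. Then each link separating two of them lies in a factor that contains no other link. So for every link, $W$ has a word that contains this link and no other. Also, for each $i$, there are $2k^2$ runs of $a_i$ of different lengths lying between two such links. If $W$ contained no power of $a_i$, each of these runs would consist of the end of one factor and the beginning of the next. This allows at most $|W|^2<k^2$ lengths. So $W$ also contains a power of each loop. Then $|W|\geq k$, a contradiction.

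Now suppose that a block of type $(e,j)$ with $j>r$ is broken. The last unbroken block before it has type $(e,j')$ with $j-r\leq j'<j$. The marker of that block is the last marker contained in some word of $W$, so there are at most $k-1$ possible values of $j'$. Hence, for each $e$, at most $kr$ types $(e,j)$ are ever broken. Since $\theta(e)$ has $2mkr$ blocks, we can select for each $e$ a type $(e,j_e)$ that is never broken.

For $w\in W$, let $w'$ list in order the letters $e$ corresponding to the markers of type $(e,j_e)$ that occur in $w$. Then $|w'|<|w|$, and $y'$ has a factorization over the nonempty words $w'$. This contradicts minimality.

\smallskip
{\it The extension.} On the alphabet $A\times\Z/d\Z$, let $\tilde\theta(e,c)$ be the word $\theta(e)$ coloured as follows. The first letter has colour $c$, and after a letter $e'$ the colour increases by $\varphi(e')$. Since $\varphi\circ\theta=\varphi$, the same rule holds in all the words $\tilde\theta^n(e,c)$. Every $\tilde\theta(e,c)$ contains $a_0$ in all colours, and $\theta(a_0)$ contains all letters, so $\tilde\theta$ is primitive. The subshift $X=X_{\tilde\theta}$ is invariant under adding a constant to the colours. Therefore the projection $X\to Y$ is exactly $d$-to-one.

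Cut each point of $X$ in front of every letter of colour $0$. All runs of loops have length at least $d$. So each factor is a colouring, starting with $0$, of one of the words
\[
a_i^d,\qquad b,\qquad a_i^s\,b\,a_{i+1}^{d-s}\quad(1\leq s<d),
\]
where $b$ is a link starting at $i$. There are $m+d(k-m)=k+(d-1)\lceil k/2\rceil$ such words. The only junction is $((b_{m-1},0),(a_0,0))$. By Lemma~\ref{subst}, the rank of $X$ is at most $k+(d-1)\lceil k/2\rceil$. Equality follows from Theorem~\ref{degree}(2).
\end{example}

In the second family, all but one of the $d$ lifts share a single set of $k$ short words, which they use at different times.

\begin{example}[Proof of Theorem \ref{sharp}(2)]
Let $A=[k]$. Consider the Zimin words, given by $Z_0=\emptyset$ and $Z_j=Z_{j-1}\,j\,Z_{j-1}$, and put $b=Z_k$. For $j\in A$ there are nonempty words $p_j,s_j$ with $b=p_jZ_{j-1}=Z_{j-1}s_j$. Define
\[
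\nu(j)=p_jZ_{j-1}s_j=p_jb=bs_j.
\]
Write $[w]\in\Z^k$ for the vector of letter counts of $w$. The vectors $[Z_1],\dots,[Z_k]$ form a basis, and $[\nu(j)]=2[Z_k]-[Z_{j-1}]$. So the incidence matrix of $\nu$ is invertible over $\Q$.

\smallskip
{\it Lifts.} A {\it lift} of $\nu^n$ is a morphism $A^*\to(A\times[d])^*$ whose first coordinate is $\nu^n$. For $0\leq n\leq d-2$, we define lifts $f_n,g_n,\phi_{n,1},\dots,\phi_{n,n}$ of $\nu^n$ which carry the colours $1,\dots,n+2$, in some order, at every position. Start with $f_0(j)=(j,1)$ and $g_0(j)=(j,2)$. For $n<d-2$, let $h_n$ be the lift of $\nu^n$ with constant colour $n+3$. Put $\phi_{n+1,i}=\phi_{n,i}\circ\nu$ for $i\leq n$, and
\begin{align*}
f_{n+1}(j)&=f_n(p_j)\,g_n(Z_{j-1})\,g_n(s_j)=f_n(p_j)\,g_n(b),\\
\phi_{n+1,n+1}(j)&=h_n(p_j)\,h_n(Z_{j-1})\,f_n(s_j)=h_n(b)\,f_n(s_j),\\
g_{n+1}(j)&=g_n(p_j)\,f_n(Z_{j-1})\,h_n(s_j).
\end{align*}
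Over each of the three pieces of $\nu(j)$, each of $f_n,g_n,h_n$ is used exactly once. So the condition on the colours is preserved.

By induction, the images of $f_n$ and of the $\phi_{n,i}$ are products of the $k+2n$ words
\[
(j,1)\quad(j\in A),\qquad g_i(b),\ h_i(b)\quad(i<n).
\]
Denote the $d$ lifts of $\nu^{d-2}$ by $\psi_1,\dots,\psi_d$. Adding the $k$ words $g_{d-2}(j)$, we get a set of at most $2k+2d$ words that generates every $\psi_c(j)$.

We also count the ordered pairs of colours that are adjacent in images of words under the lifts. For each lift, the first and last colours of the image of a letter do not depend on the letter. So step $n$ can only add pairs made of the last colour of one of $f_n,g_n,h_n$ and the first colour of one of them. There are at most nine such pairs. Hence at most $2+9(d-2)\leq9d$ pairs occur for $\psi_1,\dots,\psi_d$.

\smallskip
{\it The substitutions.} Let $w=(12\cdots k)^t$, and let $w_c$ be $w$ with constant colour $c$, where colours are taken modulo $d$. Define
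\[
\mu(j)=w^d\,\nu^{d-2}(j)\,w,\qquad\zeta(j,c)=w_cw_{c+1}\cdots w_{c+d-1}\,\psi_c(j)\,w_c.
\]
The determinant of the incidence matrix of $\mu$ is an affine function of $t$, and it is nonzero at $t=0$. Fix $t\geq1$ for which it is nonzero. Both substitutions are primitive. Put $Y=X_\mu$ and $X=X_\zeta$. Forgetting the colours is a factor map $X\to Y$.

\smallskip
{\it The rank of $Y$ is $k$.} Every $\mu(j)$ begins with $1$ and ends with $k$, so the rank is at most $k$ by Lemma~\ref{subst}. Conversely, take any K-R partition of $Y$ that refines the partition by letters. For large $n$, the blocks $\mu^n(j)$ have long common prefixes and suffixes. So, in a decomposition of a point into such blocks, the orbit is in the same atom at the start of every block. Each $[\mu^n(j)]$ is therefore a sum of letter counts of tower names. The vectors $[\mu^n(j)]$ span $\Q^k$, so there are at least $k$ towers.

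\smallskip
{\it The rank of $X$.} Every point of $X$ has a factorization over a set of at most $2k+4d$ words. These are the words found above, together with the words $w_c$ and $w_c\cdots w_{c+d-1}$.

Inside the words $\zeta(j,c)$, at most $9d+4d$ pairs of colours are adjacent. The extra pairs are $(c,c)$, $(c,c+1)$, and the two pairs at the ends of $\psi_c(j)$, for $c\in[d]$. Since $\zeta(j,c)$ begins with $(1,c)$ and ends with $(k,c)$, iterating $\zeta$ creates no further pairs. For the same reason, a junction is determined by the two colours next to the cut. Lemma~\ref{subst} now shows that $X$ has rank at most $2k+4d+13d=2k+17d$.

\smallskip
{\it The degree is $d$.} By induction on $n$, the $d$ words $\zeta^n(j,c)$, $c\in[d]$, lie over $\mu^n(j)$ and carry all $d$ colours at every position. By compactness, every fibre has at least $d$ points.

For the reverse inequality, note that $Y$ is infinite, since its rank is at least two. So the decomposition of any $y\in Y$ into blocks $\mu^n(j)$ is unique. On each such block, a preimage of $y$ agrees with one of the $d$ words $\zeta^n(j,c)$. Choose $y$ so that the blocks containing the origin exhaust $\Z$ as $n\to\infty$. This is possible because the letter $1$ occurs in the interior of $\mu(1)$. This point has at most $d$ preimages.
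\end{example}

\end{document}
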